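# Irreducible Scalaron Decays and UV Freeze-in in Starobinsky Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A higher-dimensional operator that produces dark matter by UV freeze-in after Starobinsky inflation also lets the inflaton decay into two visible and two dark particles. We derive a closed-form lower bound on this width in terms of the partial-wave cross sections of freeze-in. The bound holds for four-point contact operators of any dimension $D$, for spins 0, 1/2 and 1, and for arbitrary curvature couplings of the same dimension. It is optimal for conformally coupled fields. For a Higgs coupling to gravity between minimal and conformal, inflaton decays then produce more dark matter than thermal scatterings, by a factor of at least about 15 for $D=6$, 190 for $D=7$ and $10^4$ for $8\le D\le12$. These factors do not depend on the strength of the operator or on the dark matter mass. Up to $D=12$, thermal UV freeze-in can dominate only for $D=5$.

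## 1 Introduction

In the Starobinsky model [1], a single $R^2$ term drives inflation and fixes how the inflaton, or scalaron, couples to matter. Dark matter (DM) production is therefore unusually predictable. Two-body scalaron decays give the observed abundance only for special masses or couplings [2, 3], which motivates additional production channels.

Bernal, Rubio and Veermäe [4] proposed UV freeze-in [5] as such a channel and obtained the observed abundance for masses between the keV and the PeV scale. They also noticed that an operator of dimension $D$, which gives $\langle\sigma v\rangle\propto T^n$ with $n=2D-10$, induces a four-body scalaron decay. They estimated its width by dimensional analysis and computed it in one toy model. They found the two sources comparable for $D=6$. For $D\ge7$ they expected decays to prevail unless the on-shell scalaron coupling is suppressed, and left the outcome to a model-by-model analysis.

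For other inflatons, decays induced by a freeze-in operator have been computed in specific models, at one loop [6] and numerically for four-body final states [7]. More recent work treats UV freeze-in for general heating histories [8] and in warm Higgs–Starobinsky inflation [9], as well as scalaron decays into hidden sectors [10]. We are not aware of a general relation between the induced width and the freeze-in cross section. The apparent obstacle is that couplings to curvature change the former while leaving the latter untouched.

In this paper we show that the cross section nevertheless fixes a *minimum* width, and we compute it. Our main tool is the $U(N)$ structure of massless phase space found by Henning and Melia, who identified its harmonics with conformal primary operators [11] (see also Ref. [12], and Ref. [13] for partial-wave operator bases). What we add is the explicit relation between width and partial waves, its extension to a non-conformal Higgs, and the resulting comparison of DM yields.

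Section 2 specifies the interactions and Section 3 the heating stage. The bounds and their consequences are derived in Section 4 and discussed in Section 5. We use the signature $(-,+,+,+)$ and write $s_{ij\ldots}=-(p_i+p_j+\ldots)^2$.

## 2 The Starobinsky Model

The Jordan-frame action is

$$
S=\frac{M_P^2}{2}\int d^4x\sqrt{-\tilde g}\left[\tilde R+\frac{\tilde R^2}{6M^2}\right]+S_M\,,\tag{2.1}
$$

with $M_P=2.435\times10^{18}$ GeV and $M=1.3\times10^{-5}M_P$. The matter action contains the Standard Model (SM), a term $\xi_H\tilde R|\tilde\Phi|^2$ for the Higgs doublet, and one gauge-singlet DM species. We make three assumptions:

1. The two sectors communicate through a contact operator of dimension $D=4+k$, with $k\ge1$. It has two SM legs, labelled 1 and 2, and two DM legs, labelled 3 and 4.
2. The derivative expansion is valid at the energy $M$, with each curvature counted as two derivatives. Curvature couplings of dimension $D$ are arbitrary, and terms of higher dimension are negligible.
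3. As in Ref. [4], $-1/6\le\xi_H\le0$, scalar DM is conformally coupled, and the dark sector has negligible self-interactions. Particle masses are negligible during production.

We work at leading order in the SM couplings. For spin-1 DM we follow the helicities $\pm1$. A longitudinal mode counts as a scalar, and is copiously produced in two-body decays if its mass is of Stückelberg type [3].

The scalaron frame is reached by setting $\tilde g_{\mu\nu}=e^{2\omega}g_{\mu\nu}$, with $\omega=-\phi/(\sqrt6M_P)$, and rescaling each field with its Weyl weight. For an on-shell scalaron, the only linear coupling left in the renormalizable action is

$$
\mathcal L\supset-\delta\,M^2\omega\,|\Phi|^2\,,\qquad \delta\equiv1+6\xi_H\in[0,1]\,.\tag{2.2}
$$

Let $\mathcal A$ be the flat-space amplitude of the contact operator for outgoing helicities $h_i$, and let $h_{12}=h_1+h_2$ and $h_{34}=h_3+h_4$. In spinor variables, $p_i=\lambda_i\tilde\lambda_i$, it is a polynomial of degree $\ell$ in the brackets $\langle ij\rangle$ and $\bar\ell$ in the brackets $[ij]$. Dimension and helicity counting give

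$$
\ell=\tfrac12(k-h_{12}-h_{34})\,,\qquad \bar\ell=\tfrac12(k+h_{12}+h_{34})\,.\tag{2.3}
$$

A constant $\omega$ multiplies the operator by $e^{-k\omega}$. Every other term linear in $\omega$, including all curvature couplings, contains a derivative of $\omega$ and hence a factor of the total momentum $P=\sum_ip_i$. The amplitude for $\phi\to1234$ is therefore $-\mathcal T/(\sqrt6M_P)$, with

$$
\mathcal T=-kF+\delta M^2\left(\frac{U_1}{s_{234}}+\frac{U_2}{s_{134}}\right),\qquad F\big|_{P=0}=\mathcal A\,.\tag{2.4}
$$

The pole terms come from inserting (2.2) on an external leg, and are present only when particles 1 and 2 are Higgs bosons. The numerator $U_i$ is the contact vertex with leg $i$ off shell. The polynomials $F$ and $U_i$ have degrees $(\ell,\bar\ell)$. Scattering data determine $F$ only at $P=0$, whereas the decay takes place at $-P^2=M^2$.

## 3 Standard Model Production

The scalaron width into SM particles is [2, 3, 14]

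$$
\Gamma=(\delta^2+\varepsilon)\,\Gamma_0\,,\qquad\Gamma_0=\frac{M^3}{48\pi M_P^2}\,,\tag{3.1}
$$

where $\varepsilon\simeq10^{-3}$ accounts for anomalous decays into gauge bosons. The value of $\Gamma_0$ follows directly from Eq. (2.2). It agrees with Refs. [2, 3] and is half the reference width used in Ref. [4].

We describe the oscillating scalaron as a pressureless fluid. With $\tau=\Gamma t$ and the normalization $a\to\tau^{2/3}$ at early times, the energy densities are

$$
\rho_\phi=\rho_\Gamma\frac{e^{-\tau}}{a^3}\,,\qquad\rho_R=\rho_\Gamma\frac{Q}{a^4}\,,\qquad Q(\tau)=\int_0^\tau a\,e^{-\tau'}d\tau'\,.\tag{3.2}
$$

Here $\rho_\Gamma=\frac43M_P^2\Gamma^2\equiv\frac{\pi^2}{30}g_\star T_\Gamma^4$. For $g_\star=106.75$ this gives $T_\Gamma=4.1\times10^9\,(\Gamma/\Gamma_0)^{1/2}$ GeV. The trace of the Einstein equations becomes

$$
(a^2)''=\tfrac49\,e^{-\tau}/a\,.\tag{3.3}
$$

Thermal DM production depends on the background only through

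$$
I_k=\int_0^\infty d\tau\,a^3\,(T/T_\Gamma)^{2k+4}\,.\tag{3.4}
$$

We assume instantaneous thermalization, which favours the thermal channel. We cap the temperature at $T_{\max}=2\times10^{12}$ GeV, the maximum found in Ref. [4] for a width larger than (3.1). The integrals can then be treated in two ways.

**1. Analytic bounds.** The equation of state lies between 0 and 1/3, so $1/2\le Ht\le2/3$. It follows that $a\le\tau^{2/3}$, and that $a(y\tau)\le y^{1/2}a(\tau)$ for $y\le1$. Inserting these in Eqs. (3.2) and (3.3) gives

$$
\frac Qa\le\tau\int_0^1y^{1/2}e^{-y\tau}dy\le\tfrac23(1-e^{-\tau})\,,\tag{3.5}
$$

$$
a^2\ge\tau^{4/3}\int_0^1\tfrac49y^{-2/3}(1-y)\,e^{-y\tau}dy\ge\frac{\tau^{4/3}}{(1+\tau)^{1/3}}\,.\tag{3.6}
$$

In the last step we replaced the normalized weight by the normalized weight proportional to $y^{-2/3}e^{-y}$ on $y>0$. The ratio of the first to the second decreases with $y$, so the replacement lowers the average of $e^{-y\tau}$. Together, these inequalities imply $(T/T_\Gamma)^4\le2/(3\tau)$.

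For $k=2$, the Cauchy–Schwarz inequality gives $I_2\le\sqrt{A_1(A_1+A_2)}$, where $A_j=\int_0^1\!\int_0^1\sqrt{yz}\,(y+z)^{-j}dy\,dz$. The values are $A_1=2-\pi/2$ and $A_2=\pi/2-1$. For $k\ge3$ we bound the integrand by $\frac23(1-e^{-\tau})\min[(T_{\max}/T_\Gamma)^4,\,2/(3\tau)]^{k/2}$. The results are

$$
\begin{gathered}
I_2<0.66\,,\qquad I_3<1.29\,,\qquad I_4\le\frac8{27}\left[\frac32+\ln\frac{3T_{\max}^4}{2T_\Gamma^4}\right],\\
I_{k}\le\frac{4k}{27(k-4)}\left(\frac{T_{\max}}{T_\Gamma}\right)^{2k-8}\quad(k>4)\,.
\end{gathered}\tag{3.7}
$$

**2. Approximate values.** Equation (3.3) has the series solution

$$
a^2=\tau^{4/3}\left(1-\tfrac{2}{15}\tau+\tfrac{11}{450}\tau^2-0.003924\,\tau^3+0.000530\,\tau^4-0.000060\,\tau^5+\ldots\right).\tag{3.8}
$$

Integrating (3.3) with this input gives $a^2\to1.215\,\tau-0.43$ at late times. Hence $Q_\infty=\frac9{16}(1.215)^2\simeq0.83$, consistent with the known entropy release of a decaying particle [15].

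The integrand of $I_2$ equals 0.360, 0.221, 0.139, 0.089, 0.059, 0.028 and 0.015 at $\tau=0,\frac12,1,\frac32,2,3,4$. Simpson's rule, plus a tail of 0.039, gives $I_2\simeq0.42$. The same hand evaluation gives $I_1\simeq1.2$ and $\int_0^\infty a^2e^{-\tau}d\tau\simeq0.95$.

## 4 Dark Matter Production

### 4.1 Induced Scalaron Decay

Let $(F,G)$ be the average of $F^*G$ over four-body phase space and over the little-group phases, and let $\|F\|^2=(F,F)$. The phase-space volume is $M^4/(24576\pi^5)$, so each helicity channel contributes

$$
\Gamma_4=\frac{1}{12MM_P^2}\,\frac{M^4}{24576\pi^5}\,\|\mathcal T\|^2\,.\tag{4.1}
$$

We first consider the case without poles, $\mathcal T=-kF$, and set $M=1$ in intermediate steps.

*Projection onto scattering data.* In the scalaron rest frame, momentum conservation states that the $4\times2$ matrix $\lambda_{i\alpha}$ has orthonormal columns. The group $U(4)$ acts by $\lambda\to g\lambda$ and $\tilde\lambda\to g^*\tilde\lambda$, and the phase-space average is its Haar average [11].

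Consider the polynomial

$$
f_0=\langle12\rangle^\ell\,[34]^{\bar\ell}\,.\tag{4.2}
$$

It is a highest-weight vector, so its transforms $gf_0$ span an irreducible representation $\mathcal H$. This is the space of primaries of Ref. [11]. We call its dimension $d$ and the orthogonal projector onto it $\Pi$.

Among monomials of degrees $(\ell,\bar\ell)$, only $f_0$ has the helicities of $f_0$. Indeed, $h_{12}=-\ell$ forces every $\lambda$ to be $\lambda_1$ or $\lambda_2$, and $h_{34}=\bar\ell$ forces every $\tilde\lambda$ to be $\tilde\lambda_3$ or $\tilde\lambda_4$. Different helicity assignments are orthogonal. For any polynomial $F$ of these degrees, $(f_0,F)$ therefore equals $\|f_0\|^2$ times the coefficient of $f_0$ in $F$.

That coefficient is the value of $F$ at the complex point

$$
x_0:\qquad\langle12\rangle=[34]=1\,,\qquad\lambda_3=\lambda_4=\tilde\lambda_1=\tilde\lambda_2=0\,.\tag{4.3}
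$$

Since $P$ vanishes at $x_0$ and is $U(4)$ invariant, we obtain

$$
(gf_0,F)=\|f_0\|^2F(gx_0)=\|f_0\|^2\mathcal A(gx_0)\,.\tag{4.4}
$$

Squaring, integrating over $g$ and using Schur orthogonality gives

$$
\|F\|^2\ \ge\ \|\Pi F\|^2=d\,\|f_0\|^2\int dg\,|\mathcal A(gx_0)|^2\,.\tag{4.5}
$$

The right-hand side involves only the flat-space amplitude. Curvature couplings are orthogonal to $\Pi F$ and cannot cancel it.

*Partial waves.* At $P=0$ the planes spanned by $\lambda$ and by $\tilde\lambda$ annihilate each other, so $[ij]=\frac\eta2\epsilon_{ijmn}\langle mn\rangle$ for some number $\eta$. Both at $gx_0$ and in physical scattering, $|\eta|=1$. Up to the phase $\eta^{\bar\ell}$, the amplitude is thus a polynomial of degree $k$ in the angle brackets alone.

Let $S$ be the $2\times2$ matrix with entries $\langle ij\rangle$, where $i=1,2$ and $j=3,4$. The Schouten identity reads $\det S=\langle12\rangle\langle34\rangle$. Any polynomial in $S$ is a sum of powers of $\det S$ times Wigner functions $D^J_{mm'}(S)$, extended homogeneously with degree $2J$. Hence

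$$
\mathcal A=\eta^{\bar\ell}\sum_Jc_J\,\langle12\rangle^p\langle34\rangle^qD^J_{mm'}(S)\,.\tag{4.6}
$$

Little-group scaling fixes $m=h_2-h_1$, $m'=h_4-h_3$ and

$$
p=\tfrac12(k-h_{12}+h_{34})-J\,,\qquad q=\tfrac12(k+h_{12}-h_{34})-J\,.\tag{4.7}
$$

The sum runs over $J\ge|m|,|m'|$ with $p,q\ge0$. In the centre-of-mass frame of a collision, $S/\sqrt s$ is unitary. Equation (4.6) is then the usual partial-wave expansion, with cross sections

$$
\sigma_J(s)=\frac{|c_J|^2s^{k-1}}{16\pi(2J+1)}\,.\tag{4.8}
$$

*The Haar integral.* At the point $gx_0$, the spinors $\lambda_i$ are distributed exactly as in the decay. Massless two-body phase space is constant, so the Hermitian matrix $Z=\lambda_1\lambda_1^\dagger+\lambda_2\lambda_2^\dagger$ is uniformly distributed on $0<Z<1$. Its eigenvalues have density $6(z_1-z_2)^2$.

Writing $\bar z=1-z$, we have $s_{12}=z_1z_2$ and $s_{34}=\bar z_1\bar z_2$. The matrix $S^\dagger S$ has trace $1-s_{12}-s_{34}$ and determinant $s_{12}s_{34}$, so its eigenvalues are $z_1\bar z_2$ and $z_2\bar z_1$.

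Averaging over the subgroup $SU(2)\times SU(2)$ acting on the two pairs removes the interference between different $J$. With $r=2J+1$, it also replaces

$$
|D^J_{mm'}(S)|^2\ \to\ \frac{\operatorname{tr}D^J(S^\dagger S)}{r^2}=\frac{(z_1\bar z_2)^r-(z_2\bar z_1)^r}{r^2(z_1-z_2)}\,.\tag{4.9}
$$

The mean square of the function multiplying $c_J$ in Eq. (4.6) reduces to Euler beta integrals,

$$
N_J(p,q)=\frac{12}{r^2}\int_0^1dz_1dz_2\,(z_1-z_2)\,z_1^{p+r}\bar z_1^{\,q}\,z_2^{p}\,\bar z_2^{\,q+r}=\frac{12\,C_J(p,q)}{(2J+1)\,(k+2)!\,(k+3)!}\,,\tag{4.10}
$$

where

$$
C_J(p,q)\equiv p!\,q!\,(p+2J+1)!\,(q+2J+1)!\,.\tag{4.11}
$$

The same integral gives $\|f_0\|^2=N_0(\ell,\bar\ell)$. Applying (4.5) to $F=f_0$, whose modulus at $gx_0$ is $|\langle12\rangle|^k$, gives $d=1/N_0(k,0)$. Collecting the factors, we arrive at

$$
\boxed{\ \frac{\Gamma_4}{\Gamma_0}\ \ge\ \frac{k^2M^2}{384\pi^3}\sum_JW_{k,J}\,\sigma_J(M^2)\,,\qquad W_{k,J}=\frac{12\,C_0(\ell,\bar\ell)\,C_J(p,q)}{k!\,(k+1)!\,(k+2)!\,(k+3)!}\ }\tag{4.12}
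$$

A sum over species and helicities is understood. We include in $\sigma_J$ a factor $1/2$ for each identical pair, since the same factors enter the width and the thermal rate.

This result has three properties that we use below.

*i) It is optimal.* Equality holds when $F=\Pi F$, which is the form factor of a primary operator with the same flat-space amplitude. The linearized Weyl variation of a primary contains no first derivative of $\omega$. Terms with more derivatives can be cancelled by couplings to the Schouten tensor, whose variation is $-\partial_\mu\partial_\nu\omega$. This Weyl-covariant completion attains the bound.

*ii) It contains the known example.* The interaction $\bar\psi_1\psi_1\bar\psi_2\psi_2/\Lambda^2$ has four helicity channels, each with $|c_0|=\Lambda^{-2}$ and $W_{2,0}=1/60$. This gives $\Gamma_4=\Gamma_0(M/\Lambda)^4/(23040\pi^4)$, which is exactly the toy-model width of Ref. [4].

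*iii) It gives a bound depending only on $D$.* For a single DM species, $J$ is an integer. At fixed $k$ and helicities, $C_J(p,q)$ grows with $J$, while $C_0(p,k-p)$ is smallest at $p=\lfloor k/2\rfloor$. Thus

$$
W_{k,J}\ge w_k\equiv\frac{12\,C_0(\lfloor k/2\rfloor,\lceil k/2\rceil)^2}{k!\,(k+1)!\,(k+2)!\,(k+3)!}\,,\tag{4.13}
$$

with $1/w_k=6,\ 180,\ 1800,\ 42000,\ 490000$ for $k=1,\ldots,5$.

### 4.2 Operators with Higgs Legs

The poles in Eq. (2.4) are not orthogonal to $\mathcal H$ and can interfere destructively with $\Pi F$. Equation (4.12) therefore need not hold for Higgs legs when $\delta\ne0$. Three results cover this case.

**1. A bound for any operator and any $\delta$.** In the rest frame, $s_{234}=1-2E_1$ and $s_{134}=1-2E_2$ both lie in $[0,1]$. Hence $\|\mathcal T\|\ge\|s_{234}s_{134}\mathcal T\|$. The product is a polynomial,

$$
s_{234}s_{134}\mathcal T=-4k\,E_1E_2F+(\text{terms of lower degree in the spinors})\,.\tag{4.14}
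$$

We project it onto the primaries of degrees $(\ell+1,\bar\ell+1)$. The terms of lower degree drop out, because neither they nor their $U(4)$ transforms have enough spinors to carry the helicities of the new highest-weight vector.

Only the Lorentz-scalar part of the leading term contributes. To see this, note that its overlap with the highest-weight vector involves only the $2\times2$ matrices $(\lambda_1,\lambda_2)$ and $(\tilde\lambda_3,\tilde\lambda_4)$. The overlap is unchanged by averaging each matrix over $SU(2)$ rotations of its particle index. For polynomials in a $2\times2$ matrix, this equals the average over the spinor index, since both retain just the powers of the determinant. The spinor average extracts the Lorentz scalar and commutes with $U(4)$, so the statement extends to all primaries.

The scalar part of $E_1E_2$ is $s_{12}/8$, which gives $\|\mathcal T\|^2\ge\frac14k^2\|\Pi(s_{12}F)\|^2$. Multiplication by $s_{12}$ raises $k$ by two and leaves the helicities and $|c_J|$ unchanged. Equation (4.12) therefore holds with the replacement

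$$
W_{k,J}\ \to\ \tfrac14W_{k+2,J}\ \ge\ \tfrac14w_{k+2}\,.\tag{4.15}
$$

**2. The Higgs current at $D=6$.** Consider $(\Phi^\dagger i\overleftrightarrow D_\mu\Phi)\,j^\mu$, with $j^\mu$ a conserved scalar or fermionic DM current. Up to a common factor, $F=(p_1-p_2)\cdot j$, $U_1=-2p_2\cdot j$ and $U_2=2p_1\cdot j$.

Set $u=s_{134}$, $v=s_{234}$, $z=s_{34}$ and $\alpha_x=\delta/x-1$, so that $\mathcal T=2(\alpha_up_1-\alpha_vp_2)\cdot j$. Averaging $j^\mu j^{*\nu}$ over the orientation of the DM pair gives $z$ times the projector transverse to $p_3+p_4$, up to a constant. Therefore

$$
|\mathcal T|^2\propto\alpha_u^2(u-z)^2+\alpha_v^2(v-z)^2+2\alpha_u\alpha_v\left[z^2+z(2-u-v)-uv\right].\tag{4.16}
$$

The remaining measure is $du\,dv\,dz$, with $0<u,v<1$ and $\max(0,u+v-1)<z<uv$. The integral equals $\frac1{60}-\frac{\delta}{24}+\left(\frac{241}{108}-\frac{2\pi^2}9\right)\delta^2$. Normalizing to $W_{2,1}=1/20$ at $\delta=0$, the exact width is given by (4.12) with

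$$
W\to\frac{\kappa(\delta)}{20}\,,\qquad\kappa(\delta)=1-\frac52\delta+\left(\frac{1205}9-\frac{40\pi^2}3\right)\delta^2\,.\tag{4.17}
$$

This function satisfies $\kappa>0.31$ and $\kappa(1)=0.79$, and $\kappa/\delta^4$ decreases monotonically.

**3. Rescattering in the $s$-wave.** For $J=0$, the Higgs pair from the leading decay can rescatter into DM. This is the radiative mechanism of Ref. [6]. Its dispersive part depends on counterterms, but its absorptive part does not.

Write the $J=0$ scattering matrix as $1+2i\,t$, and let $f_n$ be the decay amplitude into a normalized two-particle state $n$. Unitarity and CPT give $f_n-f_{\bar n}^*=2i\,t_{n\Phi}f_\Phi$ at leading order. Since $|f_n|^2+|f_{\bar n}|^2\ge\frac12|f_n-f_{\bar n}^*|^2$, summing over DM states gives the two-body bound

$$
\Gamma_2\ge\delta^2\,\Gamma_0\,\frac{M^2\sigma_0(M^2)}{16\pi}\,.\tag{4.18}
$$

For the DM yield, this amounts to adding $24\pi^2\delta^2/k^2$ to $W$.

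### 4.3 Comparison with UV Freeze-in

The thermal rate of DM pair production per unit volume follows from $\sigma\propto s^{k-1}$, with $s=2E_1E_2(1-\cos\theta)$ and relative velocity $1-\cos\theta$. Keeping the full quantum statistics of the bath,

$$
\gamma(T)=\frac{4^k\,k!\,(k+1)!\,\zeta_k^2}{8\pi^4}\,\frac{\sigma(M^2)}{M^{2k-2}}\,T^{2k+4}\,.\tag{4.19}
$$

Here $\zeta_k=\zeta(k+2)$ for incoming bosons, and $\zeta_k=(1-2^{-k-1})\zeta(k+2)$ for incoming fermions.

Per comoving volume, scatterings produce $\gamma(T_\Gamma)I_k/\Gamma$ pairs and decays produce $(\Gamma_4/\Gamma)\rho_\Gamma/M$ pairs. The cross section cancels in the ratio of the two yields:

$$
\boxed{\ \mathcal R\equiv\frac{Y_{\rm decay}}{Y_{\rm thermal}}\ \ge\ \frac{\pi^2g_\star}{69120}\,\frac{k^2\,W}{k!\,(k+1)!\,\zeta_k^2\,I_k}\left(\frac M{M_P}\right)^2\left(\frac M{2T_\Gamma}\right)^{2k}\ }\tag{4.20}
$$

The coefficient $W$ is the average of the weights found above, taken with respect to the partial cross sections. Numerically, $(M/2T_\Gamma)^2=1.49\times10^7\,\Gamma_0/\Gamma$. There are three regimes.

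**1. Dimension five.** The operator is $|\Phi|^2\chi\chi$, with $\chi$ a fermion. For a conformal Higgs and no $\tilde R\chi\chi$ coupling, $W=1/6$ and $\mathcal R\simeq2\times10^{-3}$. For $\delta=1$, the absorptive part (4.18) contributes only $3\times10^{-3}$. Thermal production can therefore dominate, as found in Ref. [4].

**2. Dimension six.** Both $M$ and $M_P$ drop out of Eq. (4.20), leaving

$$
\mathcal R\ge\frac{\pi^6g_\star^2}{57600\,\zeta_2^2\,I_2}\,\frac{W}{(\delta^2+\varepsilon)^2}\,.\tag{4.21}
$$

The SM pair must be a bosonic gauge singlet. It is therefore a fermion–antifermion pair, two gauge bosons or $\Phi\Phi^\dagger$. The conditions $\ell,\bar\ell,p,q\ge0$ and $J\ge|m|,|m'|$ leave the following complete list, evaluated with $I_2\simeq0.42$:

| SM pair | DM spin | $J$ | $W$ | $\mathcal R$ at $\xi_H=0$ |
|---|---|---|---|---|
| fermions | 0 or 1/2 | 1 | $1/20$ | $25$ |
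| gauge bosons | 0 | 0 | $1/20$ | $\ge19$ |
| Higgs | 0 or 1/2 | 1 | $\kappa(\delta)/20$ | $15$ |
| Higgs | 0 or 1 | 0 | $\ge w_4/4+6\pi^2\delta^2$ | $\ge2\times10^4$ |

The first three operators are products of Weyl-covariant bilinears, and their entries for $W$ give the exact tree-level four-body width. Any additional decay channel increases $\mathcal R$.

Lowering $\delta$ does not reduce the minimum. For the first two rows this is immediate, and for the third it follows from the properties of $\kappa$. For the last row, $w_4/4+6\pi^2\delta^2>(\delta^2+\varepsilon)^2/20$ throughout $[0,1]$.

Thus $\mathcal R\gtrsim15$ for every dimension-six operator, and thermal scatterings supply at most about 6% of the DM. The conclusion does not rest on the approximate value of $I_2$, since the bound (3.7) alone gives $\mathcal R>9$. Adopting the larger two-body width of Ref. [4] would divide these lower bounds by four, and decays would still dominate.

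**3. Dimension seven and higher.** We insert (3.7) in Eq. (4.20), with $W\ge w_k$ in the absence of Higgs legs and $W\ge w_{k+2}/4$ otherwise. The bounds are weakest at $\xi_H=0$, where they read:

| $D$ | $n$ | without Higgs legs | with Higgs legs |
|---|---|---|---|
| 7 | 4 | $\mathcal R>2\times10^5$ | $\mathcal R>190$ |
| 8 | 6 | $\mathcal R>2\times10^9$ | $\mathcal R>2\times10^6$ |
| 9–12 | 8–14 | $\mathcal R>10^7$ | $\mathcal R>10^4$ |

We stop at $D=12$ because, for much larger $D$, the thermal yield comes from collisions with $s>M^2$ near $T_{\max}$. Instantaneous thermalization is not a reliable description of such collisions.

### 4.4 Relic Abundance and Free Streaming

The final comoving entropy is $\frac43\rho_\Gamma Q_\infty^{3/4}/T_\Gamma$. With ${\rm Br}$ the scalaron branching ratio into states containing a DM pair, the total yield is

$$
Y=\frac{3\,T_\Gamma}{2Q_\infty^{3/4}M}\,{\rm Br}\left(1+\frac1{\mathcal R}\right)\simeq2.2\times10^{-4}\,\sqrt{\frac\Gamma{\Gamma_0}}\;{\rm Br}\left(1+\frac1{\mathcal R}\right).\tag{4.22}
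$$

As an example, couple a Majorana fermion to $n_f$ SM Weyl fields through $(\psi^\dagger\bar\sigma^\mu\psi)(\chi^\dagger\bar\sigma_\mu\chi)/\Lambda^2$. Then $\sigma_1=n_fs/(12\pi\Lambda^4)$ and $\Gamma_4=n_f\Gamma_0(M/\Lambda)^4/(23040\pi^4)$. For $\xi_H=0$, the observed value $m_{\rm DM}Y\simeq4.3\times10^{-10}$ GeV requires

$$
\Lambda\simeq3.9\,M\left(\frac{n_f\,m_{\rm DM}}{1\ {\rm TeV}}\right)^{1/4}.\tag{4.23}
$$

This applies for $m_{\rm DM}\ll10^7$ GeV, where the mass-induced two-body decay is negligible [2], and for mediators heavy compared with $M$. At fixed $\Lambda$, the abundance is 26 times that of thermal freeze-in alone.

The decay products are also far more energetic than thermal ones. Their mean energy can be found in closed form whenever (4.12) is saturated. The $E_i$ are the diagonal entries of a matrix that transforms as a singlet plus an adjoint of $SU(4)$. The space $\mathcal H$ is the rank-$k$ symmetric traceless representation of $SO(6)$, whose square contains the adjoint once. By the Wigner–Eckart theorem, $\langle E_i\rangle-M/4$ is then proportional to $h_i-(h_{12}+h_{34})/4$.

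The constant is fixed by the state $f_0$, for which the eigenvalue density of Section 4.1 gives $\langle E_3+E_4\rangle=M(\bar\ell+2)/(k+4)$. Hence

$$
\langle E_{\rm DM}\rangle=\frac M4\left[1+\frac{h_{34}^2-h_{12}^2}{k(k+4)}\right]\ \ge\ \frac M6\qquad(k\ge2)\,.\tag{4.24}
$$

After heating, the rms momentum of the decay products satisfies $p_{\rm rms}/T\gtrsim\sqrt{0.95}\,Q_\infty^{-1/4}M/(6T_\Gamma)$. This equals $1.3\times10^3\sqrt{\Gamma_0/\Gamma}$.

The Lyman-$\alpha$ limit can be estimated by matching the velocity dispersion to that of a thermal relic of mass $m_{\rm WDM}$ [16]. The matching gives $m_{\rm DM}\gtrsim7.5\,{\rm keV}\,(m_{\rm WDM}/3\,{\rm keV})^{4/3}(p_{\rm rms}/T)_{\rm today}$. Including the SM entropy factor $(3.91/106.75)^{1/3}$, we find

$$
m_{\rm DM}\gtrsim3\ {\rm MeV}\left(\frac{m_{\rm WDM}}{3\ {\rm keV}}\right)^{4/3}\sqrt{\frac{\Gamma_0}\Gamma}\,.\tag{4.25}
$$

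This is an estimate rather than a strict bound. It lies more than two orders of magnitude above the limit for thermally produced DM.

## 5 Conclusions and Discussion

In Starobinsky inflation, the cross section responsible for UV freeze-in fixes a minimum rate of scalaron decay into DM. Equation (4.12) gives this minimum for every operator dimension and helicity configuration, and Eq. (4.15) extends the bound to a non-conformally coupled Higgs. Curvature couplings of the same dimension cannot take the width below these values.

The comparison left to specific models in Ref. [4] therefore has a general answer for $D\le12$. Thermal scatterings can dominate at dimension five. From dimension six onwards, scalaron decays produce at least about fifteen times more DM. For Weyl-covariant operators without Higgs poles, the hard spectrum of the decay products raises the estimated free-streaming limit on the DM mass to the MeV scale.

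The assumptions delimit the result. A cancellation between different orders of the derivative expansion can evade it. An example is the mediator of mass $m_S$ with curvature coupling $|\xi_S|\sim m_S^2/M^2$ mentioned in Ref. [4]. A larger total width, from $|1+6\xi_H|>1$ or from additional light scalars, lowers $\mathcal R$ by the amount given in Eq. (4.20). We have not treated operators with a different number of legs.

Finally, we have not included scatterings of SM decay products before they thermalize [17]. These add to the non-thermal DM population, so they can raise the total abundance and only reduce its thermal fraction.
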